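\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\LL}{\mathbf L}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}

\title[The sharp logarithmic loss for one-sided maximal operators]{The Sharp Logarithmic Loss in the Two-Weight Problem for One-Sided Maximal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The two-weight Muckenhoupt condition $A_{p,d}^+(w,v)<\infty$ implies the weak $(p,p)$ inequality for the one-sided maximal operator $M_d^+$ when $d\le2$. Wang recently showed that it does not when $d\ge3$ and $1<p<\infty$. We determine how much is lost. The condition implies
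$$
w(\{M_d^+f>1\})\lesssim\int_{\R^d}|f|^p\log^\gamma(e+|f|)\,v
$$
for every $\gamma>\lfloor\frac{d-1}2\rfloor\max\{1,p-1\}$, and for no $\gamma$ below this number. The counterexamples are multiples of characteristic functions, so the restricted weak type also fails. In dimension three we find the exact order of the loss for bounded functions.
\end{abstract}
\maketitle

\section{Introduction}

The one-sided Hardy--Littlewood maximal operator
$$
M_d^+f(x)=\sup_{h>0}\frac1{h^d}\int_{x+[0,h]^d}|f(y)|\,dy,\qquad x\in\R^d,
$$
is the Euclidean model for the ergodic maximal operator of a $d$-parameter flow. Let $1<p<\infty$, let $w\ge0$ and $v>0$ be locally integrable, and put $\sigma=v^{1-p'}$. With $Q^-=a+[-h,0]^d$ and $Q^+=a+[0,h]^d$, the associated Muckenhoupt constant is
$$
A_{p,d}^+(w,v)=\sup_{a\in\R^d,\ h>0}h^{-dp}\,w(Q^-)\,\sigma(Q^+)^{p-1}.
$$

Its finiteness is equivalent to $M_d^+:L^p(v)\to L^{p,\infty}(w)$ for $d=1$ by Sawyer~\cite{S86}, and for $d=2$ by Forzani, Mart\'in-Reyes and Ombrosi~\cite{FMO}. Ombrosi~\cite{O} treated a smaller dyadic operator in all dimensions. Berra~\cite{Berra} characterized the restricted weak type, by a weaker condition, for that operator and for $M_2^+$. Recently Wang~\cite{Wang} proved that the equivalence breaks down for all $d\ge3$. His examples, built on a grid of size $N$, lose a factor $(\log N)^{p-1}$ in the $p$-th power of the norm, whatever the dimension. He also reports an unpublished counterexample of Ombrosi and Nazarov for $p=1$ and $d=3$.

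It remains to decide how large the failure can be. We show that it is always logarithmic, and we find the exponent. Set
$$
m=\Bigl\lfloor\frac{d-1}2\Bigr\rfloor,\qquad\kappa=\max\{1,p-1\}.
$$

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $d\ge3$.
\begin{enumerate}
\item[(i)] If $\gamma>m\kappa$, or if $d=3$ and $\gamma=\kappa$, then
\begin{equation}\label{eq:main}
w(\{M_d^+f>\lambda\})\le C_{p,d,\gamma}\,A_{p,d}^+(w,v)\,\frac{\log^\gamma(e/\lambda)}{\lambda^p}\int_{\R^d}f^pv
\end{equation}
for all weights $w,v$, all $0\le f\le1$ and all $0<\lambda<1$.
\item[(ii)] There are weights with $A_{p,d}^+(w,v)<\infty$, sets $E_L$ with $0<v(E_L)<\infty$, and numbers $\lambda_L\to0$ such that
$$
w(\{M_d^+\one_{E_L}>\lambda_L\})\ge c_{p,d}\,\frac{\log^{m\kappa}(e/\lambda_L)}{\lambda_L^p}\,v(E_L).
$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:orlicz}
Let $1<p<\infty$ and $d\ge3$. The condition $A_{p,d}^+(w,v)<\infty$ implies
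$$
w(\{M_d^+f>1\})\le C\int_{\R^d}|f|^p\log^\gamma(e+|f|)\,v\qquad\text{for all }f
$$
if $\gamma>m\kappa$, and it does not if $\gamma<m\kappa$.
\end{corollary}

The number $m\kappa$ vanishes for $d\le2$, in agreement with \cite{S86,FMO}. It is larger than the exponent $p-1$ of \cite{Wang} whenever $d\ge5$ or $p<2$. Part (ii) also shows that Berra's planar theorem has no extension to $d\ge3$. We do not decide whether \eqref{eq:main} holds at $\gamma=m\kappa$ when $d\ge4$, and in these dimensions our proof gives no explicit constant.

The main work is the upper bound. We reduce it to a finite operator of Hardy type with $d-1$ ordered coordinates, and study a sequence of extremal examples. Roughly speaking, a logarithm can be lost only when two coordinates vary together, and such a pair costs $\log$ or $\log^{p-1}$ but not their product. This is the origin of both $m$ and $\kappa$.

Several ingredients come from earlier work. For $p\ge2$ our example is a dyadic tensor power of Wang's, and we pass from lattice examples to a single pair of weights by his method. The description of incidences between points and boxes by coordinatewise order, and the use of dyadic decompositions to find complete bipartite subgraphs, are standard in incidence geometry; see \cite{BCSTT,CH}. The packing argument in Section~4 adapts one of Ombrosi~\cite{O}. The three-dimensional argument is in the spirit of Sawyer's work~\cite{S85} on the two-dimensional Hardy operator. We use ultraproducts as in \cite{ES}.

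Section~2 introduces the lattice problem, settles it for $d=3$ and gives the lattice examples. Section~3 proves the upper bound for the lattice problem in every dimension. Section~4 transfers these results to $\R^d$. Implicit constants depend only on $p$, $d$ and the parameters $\gamma,\varepsilon$.

\section{The lattice problem}

\subsection{A finite operator of Hardy type}
A dyadic interval or cube of side $2^{-k}$ is said to have \emph{generation} $k$. A \emph{configuration} consists of finite sets $X,Y$ of vertices, positive masses $\mu$ on $X$ and $\nu$ on $Y$, and an integer $k(x)$ for each $x\in X$. Every vertex has a position in $\R^d$, denoted by the same letter. Let $D(x)$ be the dyadic cube of generation $k(x)$ that contains $x$. We call $(x,y)$ an \emph{edge}, and write $x\to y$, if $y\in D(x)$, if $x_i<y_i$ for all $i$, and if $x_d$ and $y_d$ lie in different halves of the last side of $D(x)$.

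Nonempty sets $A\subset X$ and $B\subset Y$ form a \emph{block of generation $k$} if $k(x)=k$ and $x\to y$ for all $x\in A$, $y\in B$. The configuration is \emph{admissible} if all such blocks satisfy
\begin{equation}\label{eq:adm}
\mu(A)\nu(B)^{p-1}\le2^{-dkp}.
\end{equation}
Define
$$
Tg(x)=2^{dk(x)}\sum_{y:\,x\to y}g(y)\nu(y).
$$
A \emph{lattice configuration of depth $L$} is one in which all positions lie in $2^{-L}\Z^d$, $0\le k(x)<L$, and a vertex $x$ is determined by its position and by $k(x)$. Let $C_L$ be the supremum of $\|T\|_{\ell^p(\nu)\to\ell^{p,\infty}(\mu)}$ over the admissible ones.

\begin{theorem}\label{thm:lattice}
If $d\ge3$ and $\gamma>m\kappa$, then $C_L^p\lesssim L^\gamma$. If $d=3$, then $C_L^p\lesssim L^\kappa$.
\end{theorem}

Both proofs use the following normalization. Given $g\ge0$, we delete from $X$ all vertices outside $\{1<Tg\le4\}$ and put
$$
\alpha(x)=2^{dk(x)}\mu(x),\qquad\beta(y)=g(y)\nu(y).
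$$
Then
\begin{equation}\label{eq:mass}
\beta(\{y:x\to y\})\le4\cdot2^{-dk(x)}\qquad(x\in X).
\end{equation}
Let $\pi$ be the probability measure on the edges proportional to $\alpha(x)\beta(y)$. The normalizing constant lies between $\mu(X)$ and $4\mu(X)$.

We shall also use the fact that, for a measure $\rho$ and a real function $\varphi$ on a finite set,
\begin{equation}\label{eq:quantile}
\rho\bigl(\{u:\rho(\{\varphi\ge\varphi(u)\})<\theta\}\bigr)\le\theta\qquad(\theta>0).
\end{equation}
To see this, consider a point of the set on the left at which $\varphi$ is smallest.

\subsection{Dimension $d=3$}

\begin{proof}[Proof of Theorem~\ref{thm:lattice} for $d=3$]
By homogeneity and summation over the levels of $Tg$, it suffices to prove, in the above normalization, that
$$
\Lambda:=\mu(X)/\|g\|_{\ell^p(\nu)}^p\lesssim L^\kappa.
$$

Call an edge $(x,y)$ \emph{bad} if some $x'\to y$ with $k(x')\ge k(x)+7$ has $x_1'<x_1$ or $x_2'<x_2$, and \emph{good} otherwise. Fix $x$ and $r\ge7$. Consider the neighbors $y$ of $x$ for which there is $x'\to y$ with $k(x')=k(x)+r$ and $x_1'<x_1$. The first side of $D(x')$ then contains $x_1$, so these points lie in $4^r$ cubes of generation $k(x)+r$. In each cube take one of them with least $y_2$. Its vertex $x'$ is joined to all the others in that cube. By \eqref{eq:mass}, their total $\beta$-mass over all cubes is at most $4\cdot2^{-r}2^{-3k(x)}$. Summing over $r$ and the two coordinates, we see that the bad edges have $\pi$-measure at most $1/8$. By the definition,
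\begin{equation}\label{eq:nested}
(x,y)\text{ good},\quad x'\to y,\quad k(x')\ge k(x)+7,\quad x'\to y'\quad\Longrightarrow\quad x\to y'.
\end{equation}

Let $G(y)=\sum_{x\to y}\alpha(x)$. Let $G_k(y)$ be the part of this sum over good edges with $k(x)\le k$, and call $\lfloor\log_2G(y)\rfloor$ the \emph{level} of $y$. Put $\eta=1/20$, and keep only the good edges for which
\begin{equation}\label{eq:keep}
G(y)\ge\eta\Lambda g(y)^{p-1},\qquad\alpha(x)\ge\frac{\eta G(y)}{L8^L},\qquad G_{k(x)}(y)\ge\eta G(y).
\end{equation}
Each condition removes measure at most $\eta$. For the first this follows from the definition of $\Lambda$, for the second from the fact that $y$ has at most $L8^L$ neighbors, and for the third from \eqref{eq:quantile}. We divide the remaining edges into two classes.

The first class consists of those with $G_{k(x)-7}(y)\ge\eta G(y)/2$. For such an edge, \eqref{eq:nested} gives $G(y')\ge\eta G(y)/2$ for all neighbors $y'$ of $x$. Hence the edges of this class at a given $x$ involve $O(1)$ levels.

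In the second class, $G_{k(x)}(y)-G_{k(x)-7}(y)\ge\eta G(y)/2$. For a given $y$ this allows $O(1)$ values of $k(x)$. For a given $x$, the second condition in \eqref{eq:keep} and the inequality $G(y)\ge\alpha(x)$ allow $O(L)$ levels.

One of the classes is therefore a set $F$ with $\pi(F)\ge1/4$, which involves at most $n_1$ generations at each $y$ and at most $n_2$ levels at each $x$, where $n_1n_2^{p-1}\lesssim L^\kappa$. For $(x,y)\in F$ and $k=k(x)$ let
\begin{align*}
A&=\{x':(x',y)\in F,\ k(x')=k,\ x_1'\le x_1\},\\
B&=\{y':(x,y')\in F,\ y'\text{ has the level of }y,\ y_2'\ge y_2\}.
\end{align*}
These sets form a block, because $x_1'\le x_1<y_1'$ and $x_2'<y_2\le y_2'$. By \eqref{eq:quantile}, outside a set of edges of measure $2\eta<1/4$ we have $\alpha(A)\ge\eta G(y)/n_1$ and $\beta(B)\ge\eta2^{-3k}/n_2$. Moreover $g^{p-1}\lesssim G(y)/\Lambda$ on $B$. For such an edge \eqref{eq:adm} yields
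$$
2^{-3kp}\ge\mu(A)\nu(B)^{p-1}\gtrsim2^{-3k}\,\frac{G(y)}{n_1}\Bigl(\frac{2^{-3k}}{n_2}\Bigr)^{p-1}\frac{\Lambda}{G(y)}.
$$
Thus $\Lambda\lesssim n_1n_2^{p-1}\lesssim L^\kappa$.
\end{proof}

\subsection{Lattice examples}
We write $x\preceq y$ if $x_i\le y_i$ for all $i$.

\begin{lemma}\label{lem:examples}
For every large $L$ there are finite sets $X,Y\subset\Z^d$ with positive masses $\mu,\nu$, numbers $h(x)\ge2$ for $x\in X$, and a number $\lambda$ with $\log(1/\lambda)\simeq L$, such that:
\begin{enumerate}
\item[(a)] each $x\in X$ has at least $\lambda h(x)^d$ points $y\in Y$ with $x\preceq y$, and $\|y-x\|_\infty=h(x)$ for all of them;
\item[(b)] if $x\preceq y$ for all $x\in A\subset X$ and $y\in B\subset Y$, then $\mu(A)\nu(B)^{p-1}\lesssim\max_{x\in A}h(x)^{dp}$;
\item[(c)] $\lambda^p\mu(X)\gtrsim L^{m\kappa}\sum_{y\in Y}\nu(y)^{1-p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
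Let $N=2^L$. Let $t$ range over $\{0,\dots,N-1\}^m$, and let $R=\prod_{j=1}^m\{a_j,\dots,b_j\}$ range over the products of dyadic subintervals of $\{0,\dots,N-1\}$. Write $|R|$ for the number of points in $R$. Each $t$ lies in $(L+1)^m$ boxes, so $\sum_R|R|=(L+1)^mN^m$. Summing $m$ geometric series gives
\begin{equation}\label{eq:geom}
\sum_{R\supset R_0}\bigl(|R_0|/|R|\bigr)^\theta\le C_\theta\qquad(\theta>0).
\end{equation}
Below, the symbol $[0]$ stands for a zero coordinate that is present only when $d$ is even.

For $p\ge2$ take
$$
x_t=(t_1,-t_1,\dots,t_m,-t_m,[0],0),\qquad y_R=(b_1,-a_1,\dots,b_m,-a_m,[0],N),
$$
with $\mu(x_t)=N^{dp}$, $\nu(y_R)=|R|^{1-p'}$, $h=N$ and $\lambda=(L+1)^mN^{-d}$. We have $x_t\preceq y_R$ exactly when $t\in R$, which gives (a). In (b), let $R_0$ be the intersection of the boxes in $B$. Then $\mu(A)\le N^{dp}|R_0|$, and $\nu(B)\lesssim|R_0|^{1-p'}$ by \eqref{eq:geom}. For (c), note that $\lambda^p\mu(X)=(L+1)^{mp}N^m$ and $\sum\nu^{1-p}=(L+1)^mN^m$.

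For $p<2$ we exchange the roles of points and boxes and use many scales. With $h(x_R)=\lceil N|R|^{1/d}\rceil$, take
$$
x_R=(a_1,-b_1,\dots,a_m,-b_m,[0],-h(x_R)),\qquad y_t=(t_1,-t_1,\dots,t_m,-t_m,[0],0),
$$
and $\mu(x_R)=N^{dp}|R|$, $\nu=1$, $\lambda=(2N)^{-d}$. Again $x_R\preceq y_t$ exactly when $t\in R$, and (a) follows. In (b), let $R_0$ be the intersection of the boxes in $A$. By \eqref{eq:geom},
$$
\mu(A)\nu(B)^{p-1}\le\sum_{x_R\in A}(N^d|R|)^p\bigl(|R_0|/|R|\bigr)^{p-1}\lesssim\max_{x\in A}h(x)^{dp}.
$$
Finally $\lambda^p\mu(X)=2^{-dp}(L+1)^mN^m$ and $\sum\nu^{1-p}=N^m$.
\end{proof}

\section{The finite operator in arbitrary dimension}

\subsection{Extremal configurations}
For $a,b\in\R$ let $\ell(a,b)$ be the supremum of the generations of the dyadic intervals containing both. We have $\ell(a,c)\ge\min\{\ell(a,b),\ell(b,c)\}$, with equality when $a\le b\le c$.

A \emph{frame} of size $\LL=(L_1,\dots,L_d)$ consists of strictly increasing functions $\phi_1,\dots,\phi_{d-1}$ on $\R$ and intervals of integers $I_1,\dots,I_d$ with $\#I_i=L_i$. For vertices $u,u'$ put
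$$
\ell_i(u,u')=\ell\bigl(\phi_i(u_i),\phi_i(u_i')\bigr)\qquad(i<d),
$$
and let $\ell_d(u,u')$ be the supremum of the generations of the dyadic cubes containing both. For an edge, $\ell_d(x,y)=k(x)$. An edge $e$ is \emph{visible} if $\ell_i(e)\in I_i$ for all $i$.

Restrict the sum defining $T$ to the visible edges. Let $\NN(\LL)$ be the supremum of the weak norm of the resulting operator, over all admissible configurations and all frames of size $\LL$. The edges with given values of $\ell_1,\dots,\ell_d$ form vertex-disjoint blocks, so $\NN(\LL)\le L_1\cdots L_d$ by \eqref{eq:adm}. Clearly $C_L\le\NN(L,\dots,L)$.

Let $L_{(1)}\ge\dots\ge L_{(d-1)}$ be the decreasing rearrangement of $L_1,\dots,L_{d-1}$. Fix $\varepsilon>0$ and set
$$
s=\frac\kappa p=\max\Bigl\{\frac1p,\frac1{p'}\Bigr\},\qquad\Phi(\LL)=\bigl(L_{(2)}L_{(4)}\cdots L_{(2m)}\bigr)^s(L_1\cdots L_d)^\varepsilon.
$$
The first assertion of Theorem~\ref{thm:lattice} follows from the next proposition.

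\begin{proposition}\label{prop:frames}
If $d\ge3$, then $\NN(\LL)\lesssim\Phi(\LL)$.
\end{proposition}

For the rest of this section we assume that the proposition is false. For $t=1,2,\dots$ choose $\LL=\LL^{(t)}$ maximizing $\NN/\Phi$ on $\{1,\dots,t\}^d$. Then $\NN(\LL)\to\infty$. Choose an admissible configuration, a frame of size $\LL$ and a nonzero $g\ge0$ with $\mu(\{Tg>1\})\ge\frac12\NN(\LL)^p\|g\|^p$, where $\|g\|=\|g\|_{\ell^p(\nu)}$. Since $\mu(\{Tg>4\})\le\frac14\NN(\LL)^p\|g\|^p$, the normalization of Section~2.1 leaves us with
\begin{equation}\label{eq:extremal}
\mu(X)\ge\tfrac14\NN(\LL)^p\|g\|^p.
\end{equation}
From now on $T$, $\pi$, \eqref{eq:mass} and the word ``edge'' refer to visible edges. Blocks are still defined by the relation $x\to y$.

\begin{lemma}\label{lem:spread}
Let $F_1,F_2,\dots$ be sets of edges, each of which is visible in some frame of size $\LL'\le\LL$. Suppose that every $x\in X$ meets at most $K_1$ of them and every $y\in Y$ at most $K_2$. Then
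$$
\pi\Bigl(\bigcup_aF_a\Bigr)\lesssim\frac{\Phi(\LL')}{\Phi(\LL)}K_1^{1/p'}K_2^{1/p}.
$$
\end{lemma}

\begin{proof}
Let $X_a,Y_a$ be the sets of endpoints of $F_a$. Kolmogorov's inequality gives
$$
\mu(X)\pi(F_a)\le p'\NN(\LL')\,\mu(X_a)^{1/p'}\|g\one_{Y_a}\|.
$$
Sum over $a$ by H\"older's inequality. Then use $\NN(\LL')\le\NN(\LL)\Phi(\LL')/\Phi(\LL)$ and \eqref{eq:extremal}.
\end{proof}

\subsection{Passage to the limit}
Fix a nonprincipal ultrafilter on the set of indices $t$; all limits are taken along it. Form the ultraproduct of our graphs. A set is \emph{internal} if it is an ultraproduct of sets $F_t$. We use the following standard facts \cite{Loeb,ES}. The set function $\pi(F)=\lim\pi_t(F_t)$ extends to a complete, countably additive probability measure on the edges. Every set of positive measure contains an internal set of positive measure. A decreasing sequence of nonempty internal sets has nonempty intersection. Connected components of internal sets, and quantities such as $\ell_i$ and $\beta$, are computed for each $t$ separately.

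Let $J=\{i:\lim L_i=\infty\}$ and $H=J\setminus\{d\}$. Write $j\ll i$ if $\lim L_j/L_i=0$, and call $i,j$ \emph{comparable} if neither $i\ll j$ nor $j\ll i$. Fix an internal set $\Omega$ of edges, of positive measure, on which $\ell_i$ is constant for each $i\notin J$. A set is \emph{large} if it is an internal subset of $\Omega$ of positive measure. For $i<d$ with $i\notin J$, all edges of a component of $\Omega$ cross the midpoint of the same dyadic interval in the coordinate $\phi_i$. Hence
\begin{equation}\label{eq:trivial}
x_i<y_i\ \text{ and }\ \ell_i(x,y)\in I_i\qquad\text{for all $x\in X$, $y\in Y$ in one component of $\Omega$}.
\end{equation}

For $i\in J$ define
$$
P_i(u,u')=\lim\frac{\ell_i(u,u')-\min I_i}{L_i}\in[-\infty,\infty].
$$
On edges, $P_i$ takes values in $[0,1]$. For a nonempty internal set $F$ of edges, write
$$
u\sim_{i,F}u'\qquad\text{if}\qquad P_i(u,u')\ge\min_{e\in F}P_i(e).
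$$
This is an equivalence relation, and all vertices of a component of $F$ are equivalent. For $i\in H$ the classes are convex in the $i$-th coordinate, and so they are linearly ordered. We denote the resulting relations between vertices by $<_{i,F}$ and $\le_{i,F}$. If $U\subset F$, then
$$
u<_{i,F}u'\ \Longrightarrow\ u<_{i,U}u'\ \Longrightarrow\ u_i<u_i'\ \Longrightarrow\ u\le_{i,U}u'\ \Longrightarrow\ u\le_{i,F}u'.
$$
For any $j\le d$, two vertices are \emph{$j$-indistinguishable} if $\ell_j(u,u')>\max I_j$. If $j\in J$, this implies $u\sim_{j,F}u'$ for every $F$. A component contains at most $2^{dL_j}$ classes of $j$-indistinguishable vertices.

A \emph{step} is an ordered pair of edges with a common vertex. It is an $X$-step or a $Y$-step according to where that vertex lies. A set $F$ is \emph{$X$-flat in $i$} if no $X$-step in $F$ changes $P_i$, and \emph{$Y$-flat} is defined likewise.

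\begin{lemma}\label{lem:three}
Let $F$ be large.
\begin{enumerate}
\item[(a)] If $i\in J$, then $F$ is not both $X$-flat and $Y$-flat in $i$.
\item[(b)] Let $i,j\in H$ be distinct and comparable, and let $F$ be $X$-flat in both or $Y$-flat in both. Then some step in $F$ strictly increases $P_i$ and strictly decreases $P_j$.
\item[(c)] If $i\in H$, then some component of $F$ contains edges $(x,y)$ and $(x',y')$ with $y_i'\le x_i$, such that, for every $j\ll i$, both pairs $x,x'$ and $y,y'$ are $j$-indistinguishable.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we assume the contrary and deduce from Lemma~\ref{lem:spread} that $\pi(F)=0$.

(a) Cut $I_i$ into $K$ nearly equal intervals and split $F$ accordingly. Every vertex meets at most two parts. So $\pi(F)\lesssim K^{-\varepsilon}$ for every $K$.

(b) Cut both $I_i$ and $I_j$ in this way, and index the parts of $F$ by $(a,b)\in\{1,\dots,K\}^2$. A vertex on the flat side meets at most four parts. A vertex on the other side meets at most two parts with a given value of $a+b$, hence at most $4K$ parts. Now
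$$
\log\bigl(L_{(2)}L_{(4)}\cdots L_{(2m)}\bigr)=\int_0^\infty\Bigl\lfloor\tfrac12\#\{l<d:\log L_l>\theta\}\Bigr\rfloor\,d\theta.
$$
Suppose that $L_i\le L_j\le ML_i$, with $M$ independent of $t$. The cutting lowers the integrand by one for $\log(2ML_i/K)\le\theta<\log L_i$, and raises it nowhere. Thus $\pi(F)\lesssim(M/K)^sK^{-2\varepsilon}K^s$, which tends to zero as $K\to\infty$.

(c) Label each edge by the indistinguishability classes of its endpoints, for all $j\ll i$. A component carries fewer than $2^q$ labels, where $\lim q/L_i=0$. By assumption, the edges of one component with one label satisfy $\max x_i<\min y_i$. So each component has a set of fewer than $2^q$ points that meets $(x_i,y_i]$ for all its edges. Choose a new $\phi_i$ mapping the consecutive intervals determined by these points into $[0,1),[1,2),\dots$. The component is then visible with $I_i=\{-q,\dots,-1\}$. Components are vertex-disjoint, so $\pi(F)\lesssim\lim(q/L_i)^\varepsilon=0$.
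\end{proof}

A relation between edges is \emph{recurrent in $F$} if every large subset of $F$ contains a related pair. All relations below are countable unions of countable intersections of internal relations. By the intersection property quoted above, their projections are measurable. If a relation is recurrent in $F$, then almost every edge of $F$ has a successor and a predecessor in $F$, since otherwise the exceptional set would contain a large set. It follows that a composition of recurrent relations is recurrent.

After passing to a large subset, we may always assume that a given relation is either recurrent or absent. Both alternatives persist in smaller large sets. We may also assume that all $P_i$ oscillate as little as we wish.

\begin{lemma}\label{lem:partners}
Let $S\subset H$, and let $\RR$ be a relation, recurrent in a large set $F$, such that $P_i(e_1)<P_i(e)$ for all $(e,e_1)\in\RR$ and $i\in S$. Then there is a large $F'\subset F$ with the following property. For every large $U\subset F'$ there is a large $U_1\subset F$ such that every edge of $U_1$ has an $\RR$-predecessor in $U$, and
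$$
\max_{U_1}P_i<\min_{F'}P_i\qquad(i\in S).
$$
\end{lemma}

\begin{proof}
For rational $\delta>0$ let $\RR_\delta U$ be the set of $e_1\in F$ that have a predecessor $e\in U$ with $P_i(e_1)<P_i(e)-\delta$ for all $i\in S$. Suppose that, for every $\delta$, every large subset of $F$ contains a large $U$ with $\RR_\delta U$ null. For each $\delta$, countably many such $U$ cover $F$ up to a null set. Removing all these null sets, and the sets $\RR_\delta U$, leaves almost all of $F$ and no related pair. This contradicts recurrence.

So there are $\delta$ and a large $F'$ such that $\pi(\RR_\delta U)>0$ for every large $U\subset F'$. Shrink $F'$ until all $P_i$ oscillate on it by less than $\delta$, and take $U_1\subset\RR_\delta U$.
\end{proof}

\subsection{Descents}
Let $S\subset H$. An \emph{$S$-descent in $F$} is a pair of edges $e=(x,y)$, $e'=(x',y')$ in one component of $F$ such that $y'<_{i,\{e,e'\}}y$ for all $i\in S$. The same relation then holds between any endpoint of $e'$ and any endpoint of $e$.

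\begin{lemma}\label{lem:descent}
Let $S\subset H$. Every large set $F$ contains an $S$-descent. Moreover, there is a large $U\subset F$ such that every $(x,y)\in U$ is the first edge of an $S$-descent in $F$ with $y'<_{i,U}y$ for all $i\in S$.
\end{lemma}

\begin{proof}
The second assertion follows from the first. Indeed, descents are then recurrent. So for some $\delta>0$ all edges $e$ of a large set start a descent with $P_i(y,y')<P_i(e)-\delta$ for $i\in S$. Take a large subset on which the oscillations are less than $\delta$.

We prove the first assertion by induction on $\#S$, the empty set being trivial. It suffices to find a nonempty $S_1\subset S$ and a large $F'\subset F$ such that every large $U\subset F'$ contains edges $e=(x,y)$, $e'=(x',y')$, in one component of $F$, with
\begin{equation}\label{eq:split}
y'<_{i,F'}y\quad(i\in S_1),\qquad y'\sim_{j,U}y\quad(j\in S\setminus S_1).
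\end{equation}
Indeed, let $U$ be given by the second assertion for $F'$ and $S\setminus S_1$, and let $(e',e'')$ be the descent in $F'$ that starts at $e'$. Then $(e,e'')$ is an $S$-descent in $F$. In each of the following cases, $F'$ and $U_1$ come from Lemma~\ref{lem:partners}.

\emph{Case 1.} Suppose that, for some nonempty $S_1\subsetneq S$, the steps that strictly decrease $P_i$ for $i\in S_1$ and do not decrease it for $i\in S\setminus S_1$ are recurrent in $F$. Apply Lemma~\ref{lem:partners} to these steps. By induction $U_1$ contains an $S_1$-descent. Let $e,e'\in U$ be predecessors of its two edges. The first part of \eqref{eq:split} holds because $\max_{U_1}P_i<\min_{F'}P_i$. The second holds because $e,e'$ are connected in $U\cup U_1$, where $P_j\ge\min_UP_j$.

If Case~1 applies to no large subset of $F$, we may assume that all these steps are absent. Then every step changes the numbers $P_i$, $i\in S$, in the same direction, or changes none of them. We may also assume that either $F$ is $X$-flat in these indices or no large subset is, and likewise for $Y$.

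\emph{Case 2.} Suppose that no large subset is flat on either side. Apply Lemma~\ref{lem:partners} to the $Y$-steps that decrease all $P_i$, $i\in S$. The set $U_1$ contains edges $(u,y)$ and $(u,y')$ with $P_i(u,y)<P_i(u,y')$ for all $i\in S$. Since $u_i<y_i$, this gives $y_i'<y_i$ and $P_i(y,y')=P_i(u,y)$. The predecessors at $y$ and $y'$ satisfy \eqref{eq:split} with $S_1=S$.

\emph{Case 3.} Suppose that $F$ is flat on one side. By Lemma~\ref{lem:three}(b), no two indices of $S$ are comparable. So some $i\in S$ has $j\ll i$ for all other $j\in S$. By Lemma~\ref{lem:three}(a), the steps on the other side that decrease $P_i$ are recurrent. Apply Lemma~\ref{lem:partners} to them, and take edges $(u,z),(u',z')\in U_1$ from Lemma~\ref{lem:three}(c). From $u_i'<z_i'\le u_i<z_i$ we get both $u'<_{i,F'}u$ and $z'<_{i,F'}z$. The predecessors of these edges are attached either at $u,u'$ or at $z,z'$. They satisfy \eqref{eq:split} with $S_1=\{i\}$.
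\end{proof}

\subsection{The case of one scale}
Assume that $d\notin J$, so that $k(x)=k$ is constant on $\Omega$. Let $U$ be given by Lemma~\ref{lem:descent} for $\Omega$ and $H$. Take a component of $U$, with vertex sets $X_0,Y_0$. Let $(x^*,y^*)$ end a descent that starts in this component. For $y\in Y_0$ we have $x_i^*<y_i^*<y_i$ for all $i\in H$. Since $x^*$ and $y$ are connected in $\Omega$, this and \eqref{eq:trivial} show that $(x^*,y)$ is a visible edge. By \eqref{eq:mass},
$$
\beta(Y_0)\le4\cdot2^{-dk}.
$$

This bound for all components, and $\pi_t(U_t)\ge c:=\pi(U)/2$, hold for infinitely many $t$. Fix such a $t$. Let $X'$ be the set of $x$ whose neighbors in $U$ have $\beta$-mass at least $\frac c22^{-dk}$. By \eqref{eq:mass}, $\mu(X')\ge\frac c8\mu(X)$.

In a given component, and for each $i<d$, mark $O(1/c)$ of the values $y_i$, $y\in Y_0$, including the smallest and the largest, so that the $\beta$-mass strictly between consecutive marks is at most $\frac c{4d}2^{-dk}$. For $x\in X'\cap X_0$ let $z_i$ be the least mark larger than $x_i$. The set $A$ of vertices with a given $z$ forms a block with $B=\{y\in Y_0:y_i\ge z_i\text{ for }i<d\}$, and $\beta(B)\ge\frac c42^{-dk}$. By \eqref{eq:adm} and H\"older's inequality,
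$$
\mu(A)\le2^{-dkp}\nu(B)^{1-p}\le(4/c)^p\|g\one_{Y_0}\|^p.
$$
Summing over $z$ and over the components gives $\mu(X)\le C\|g\|^p$, with $C$ independent of $t$. This contradicts \eqref{eq:extremal}.

\subsection{The case of many scales}
Now assume that $d\in J$. We need descents that stay inside small cubes.

\begin{lemma}\label{lem:short}
There are a large set $F$, a set $S\subset H$ and an index $i_0<d$ with the following properties. Every $j\in H\setminus S$ other than $i_0$ satisfies $j\ll d$. Every large $U\subset F$ contains edges $(x,y),(x',y')$, in one component of $\Omega$, such that
\begin{equation}\label{eq:short}
y'\sim_{d,U}y,\qquad y'<_{i,F}y\quad(i\in S),\qquad y'\le_{j,U}y\quad(j\in H).
\end{equation}
\end{lemma}

\begin{proof}
For $i\in H$ let $\RR_i$ consist of the steps that strictly decrease $P_i$ and do not decrease $P_d$. Take a large $F$ in which each $\RR_i$ is recurrent or absent, and call $i$ \emph{free} or \emph{tied} accordingly. An $X$-step does not change $P_d$, so $F$ is $X$-flat in every tied index. A step that changes a tied $P_i$ changes $P_d$ in the same direction. By Lemma~\ref{lem:three}(b), no two tied indices are comparable.

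Property \eqref{eq:short} is trivial for $S=\varnothing$. We add to $S$, one at a time, first the free indices, and then the tied indices $i\gg d$ in decreasing order of $L_i$. Of the indices left over, all but at most one satisfy $j\ll d$, as required.

To add $i$, it suffices to find a large $F'\subset F$ such that every large $U\subset F'$ contains a pair of edges, connected in $\Omega$, with
$$
y'\sim_{d,U}y,\qquad y'<_{i,F'}y,\qquad y'\le_{j,F}y\quad(j\in S),\qquad y'\le_{j,U}y\quad(j\in H\setminus S).
$$
Indeed, this relation and \eqref{eq:short} are then recurrent in $U$, and their composition gives \eqref{eq:short} for $F'$ and $S\cup\{i\}$.

If $i$ is free, apply Lemma~\ref{lem:partners} to $\RR_i$. Take an $H$-descent in $U_1$ and pass to predecessors in $U$. They are connected in $U\cup U_1$, where $P_d\ge\min_UP_d$. They also satisfy $y'<_{i,F'}y$, and $y'\le_{j,U}y$ for all $j\in H$.

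If $i$ is tied, use the pair constructed in Case~3 of Lemma~\ref{lem:descent}. Here the steps are $Y$-steps. So $y'<_{i,F'}y$, the vertices $y,y'$ are connected in $F$, and they are $j$-indistinguishable for all $j\ll i$. By the order in which indices are added, the last property applies to $j=d$ and to all $j\in H\setminus(S\cup\{i\})$.
\end{proof}

Fix $F,S,i_0$ as in the lemma. For $e=(x,y)\in F$ let $N(e)$ be the set of $y'$ with $(x,y')\in F$ that are $j$-indistinguishable from $y$ for all $j\ll d$. At a given $x$ there are at most $M$ such sets, where $\lim(\log M)/L_d=0$. Call an integer $r\ge1$ \emph{relevant} for $e$ if
$$
y_i-\min_{y'\in N(e)}y_i'\le2^{-k(x)-r}\qquad\text{for all }i<d,\ i\ne i_0.
$$
Put
$$
B_r(e)=\{y'\in N(e):\ell_d(y,y')>k(x)+r,\ y_{i_0}'\ge y_{i_0}\}.
$$
For fixed $x$, $N(e)$ and $r$, the points $y$ for which $r$ is relevant lie in $O(4^r)$ dyadic cubes of generation $k(x)+r+1$, because only the coordinates $i_0$ and $d$ are unrestricted. Apply \eqref{eq:quantile} in each cube and sum over $r$. Outside an internal set of measure $O(\eta)$, all $e\in F$ satisfy
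\begin{equation}\label{eq:typical}
\beta(B_r(e))\ge\eta M^{-1}5^{-r}2^{-dk(x)}\qquad\text{for every relevant }r.
\end{equation}
Fix $\eta>0$ so small that these edges form a large set $F_0$.

Every set is $X$-flat in $d$. So, by Lemma~\ref{lem:three}(a), the $Y$-steps that increase $P_d$ are recurrent. Hence there are real numbers $\theta_1<\theta_2$ and a large $U_0\subset F_0$ such that each $e_1\in U_0$ shares its $Y$-vertex with edges $e,e^*\in F_0$ satisfying
\begin{equation}\label{eq:scales}
P_d(e)<\theta_1<P_d(e^*)<\theta_2<P_d(e_1).
\end{equation}
Let $U\subset U_0$ be given by Lemma~\ref{lem:descent} for $H$. Take a pair in $U$ satisfying \eqref{eq:short}, and follow its second edge by an $H$-descent in $U_0$. We obtain $Y$-vertices $y,y^*$ of $U_0$, connected in $\Omega$, with
$$
y^*\sim_{d,U_0}y,\qquad y^*<_{i,F}y\quad(i\in S),\qquad y^*<_{j,U}y\quad(j\in H).
$$
Choose $e=(x,y)$ and $e^*=(x^*,y^*)$ in the ranges given by \eqref{eq:scales}, and put $r=k(x^*)-k(x)$. Then $\lim r/L_d>0$. The point $y^*$ and all points of $B_r(e)$, including $y$, lie in the same child of $D(x^*)$.

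Let $i<d$, $i\ne i_0$, and let $y'\in N(e)$. We claim that $x_i^*<y_i'$ and $\ell_i(x^*,y')\in I_i$. For $i\notin J$ this is \eqref{eq:trivial}. For $i\in S$ we have $y'\sim_{i,F}y$, and for the other $i\in H$ we have $y'\sim_{i,U}y$. In both cases $x_i^*<y_i^*<y_i'$. Therefore $\ell_i(x^*,y')\le\ell_i(e^*)$, while $\ell_i(x^*,y')\ge\min I_i$ by connectedness. The same conclusion holds for $i=i_0$ if $y_{i_0}'\ge y_{i_0}$.

Since $x^*$ and $y$ both lie in $D(x^*)$, the claim shows that $r$ is relevant for $e$. It also shows that $x^*$ is joined by visible edges to all points of $B_r(e)$. From \eqref{eq:typical} and \eqref{eq:mass} we get
$$
\eta M^{-1}5^{-r}\le4\cdot2^{-dr}.
$$
This is impossible, because $2^d>5$, $\lim r=\infty$ and $\lim(\log M)/r=0$. The proofs of Proposition~\ref{prop:frames} and Theorem~\ref{thm:lattice} are complete.

\section{Proof of the main theorem}

\subsection{The upper bound}
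Part (i) of Theorem~\ref{thm:main} follows from Theorem~\ref{thm:lattice} and the next proposition.

\begin{proposition}
For $0<\lambda<1$ there is $L\lesssim\log(e/\lambda)$ such that, for all weights and all $0\le f\le1$,
$$
w(\{M_d^+f>\lambda\})\lesssim A_{p,d}^+(w,v)\,C_L^p\,\lambda^{-p}\int_{\R^d}f^pv.
$$
\end{proposition}

\begin{proof}
We may assume that $A_{p,d}^+(w,v)\le1$. By truncating $f$ and replacing $v$ by $\max\{v,1/j\}$, we may assume that $f$ has compact support and $\sigma$ is bounded. Since $C_L$ is nondecreasing, summation over the levels $2^j\lambda$ reduces the matter to estimating $w(E)$ for $E=\{\lambda<M_d^+f\le2\lambda\}$. Write $f(V)=\int_Vf$. Fix an integer $a$ with $2^a\ge2d$, and let $n=a\lceil\log_2(C/\lambda)\rceil$, where $C=C(d)$ is large.

\emph{Step 1: dyadic cubes.} Every cube lies in a cube of comparable size from one of $3^d$ shifted dyadic grids \cite{HLP}. So each $x\in E$ lies in a grid cube $D$ with $f(\{y\in D:x\preceq y\})\gtrsim\lambda|D|$. Sort these points $y$ by the smallest grid cube containing $x$ and $y$, and by a coordinate in which the bisection of that cube separates them. The volumes of these cubes add up to at most $2|D|$. Hence the integral of $f$ over one class is at least a constant times $\lambda$ times the volume of its cube.

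After splitting $E$ into boundedly many parts and permuting the coordinates, we have a fixed grid and a measurable choice of $k(x)$ with $f(\{y:x\to y\})\gtrsim\lambda|D(x)|$. Remove those $y$ that share with $x$, in some coordinate, a dyadic interval of generation $k(x)+n$. They occupy measure at most $d2^{-n}|D(x)|$. As $f\le1$, the remaining set $N(x)$ satisfies
\begin{equation}\label{eq:Nx}
f(N(x))\gtrsim\lambda|D(x)|.
\end{equation}

\emph{Step 2: packing.} Put $D^-(x)=D(x)-2^{-k(x)}(1,\dots,1)$. These cubes have bounded size by \eqref{eq:Nx}. For each maximal one choose a point $x\in E$ that gives rise to it, and let $\psi$ send all points of $E$ in that cube to $x$. On the rest of $E$ let $\psi$ be the identity.

If $x\in\psi(E)$, then either $D^-(x)$ is maximal, or $x$ lies outside the maximal cube containing $D^-(x)$. In both cases $D^-(x)$ touches the boundary of that maximal cube. The maximal cubes are disjoint, and the volumes of the dyadic subcubes along a boundary form a geometric series. A cube $3Q$ meets only boundedly many maximal cubes larger than $Q$. Hence $\mathcal A=\{D(x):x\in\psi(E)\}$ satisfies
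\begin{equation}\label{eq:packing}
\sum_{D\in\mathcal A,\ D\subset Q}|D|\lesssim|Q|\qquad\text{for all dyadic cubes }Q.
\end{equation}

\emph{Step 3: overlap of scales.} Let $Y_k$ be the union of the sets $N(x)$ with $x\in\psi(E)$ and $k(x)=k$, and let $Z_k=\bigcup_{j\ge k+n}Y_j$. We claim that
\begin{equation}\label{eq:density}
f(D\cap Z_k)\lesssim\lambda|D|\qquad\text{for every $D$ of generation }k.
\end{equation}
Let $\rho_j$ be the largest average of $f\one_{Z_k}$ over a cube of generation $j$. For $k\le j\le k+n$, the subcubes of generation $j+a$ of such a cube lie on at most $d2^{a(d-1)}$ diagonals of direction $(1,\dots,1)$. On a given diagonal, the first subcube that meets $Z_k$ contains a point of some $N(x)$ with $x\in E$ and $k(x)\ge j$. All later subcubes lie in $x+[0,2^{1-j}]^d$, where the average of $f$ is at most $2\lambda$. Thus
$$
\rho_j\le d2^{-a}\rho_{j+a}+O(\lambda)\le\tfrac12\rho_{j+a}+O(\lambda).
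$$
Iterating $n/a$ times and using $\rho_{k+n}\le1$ proves \eqref{eq:density}.

Let $u_k=\sum_{j\ge k}\one_{Y_j\cap Z_j}$. By \eqref{eq:packing} and \eqref{eq:density}, $\int_{D(x)}fu_{k(x)}\lesssim\lambda|D(x)|$. Put $Y_k'=\{y\in Y_k:u_k(y)\le C'\}$ with $C'=C'(d)$ large. By \eqref{eq:Nx} and Chebyshev's inequality,
\begin{equation}\label{eq:kept}
f(N(x)\cap Y_{k(x)}')\gtrsim\lambda|D(x)|\qquad(x\in\psi(E)).
\end{equation}
Fix $y$. Among the indices $k$ with $y\in Y_k'$, at most $C'$ have $y\in Z_k$, as one sees by considering the least of them. The others differ pairwise by less than $n$. Split $\Z$ into intervals $b$ of $n$ integers. Then the sets $V_b=\bigcup_{k\in b}Y_k'$ have bounded overlap.

\emph{Step 4: the lattice configuration.} Fix $b$, and call the cubes of generation $\min b+2n$ cells. Let $Y$ consist of the cells $R$ that meet the support of $f$, with
$$
\nu(R)=\sigma(R),\qquad g(R)=f(R\cap V_b)/\sigma(R).
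$$
H\"older's inequality gives $\|g\|_{\ell^p(\nu)}^p\le\int_{V_b}f^pv$. Sort the points $x\in\psi(E)$ with $k(x)\in b$ by their cell and by $k(x)$. Give each class the mass $2^{-dp}w(\psi^{-1}(\,\cdot\,))$, and let $X$ be the finite set of classes of positive mass. Place every vertex at the lower corner of its cell.

Consider a block $A,B$ of generation $k$, and let $z$ be the coordinatewise supremum of the points in the classes of $A$. Then $\psi^{-1}(A)\subset z+[-2^{1-k},0]^d$, and the cells of $B$ lie in $z+[0,2^{1-k}]^d$. So \eqref{eq:adm} holds. After a translation and a dilation, with the masses rescaled like Lebesgue measure, we have an admissible lattice configuration of depth $L=2n$. By \eqref{eq:kept}, $Tg\gtrsim\lambda$ on $X$. Therefore
$$
w(\{x\in E:k(\psi(x))\in b\})\lesssim C_L^p\lambda^{-p}\int_{V_b}f^pv.
$$
Summation over $b$ completes the proof.
\end{proof}

\subsection{The counterexample}
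We thicken and glue the examples of Lemma~\ref{lem:examples} as in \cite{Wang}. Spread the mass $\mu(x)$ uniformly over $x+[0,\frac14]^d$, and the mass $\nu(y)$ over $y+[\frac12,\frac34]^d$. Call the resulting densities $w_L$ and $\tau_L$, and let $E_L$ be the support of $\tau_L$.

Suppose that cubes $Q^-,Q^+$ of side $h$ meet the small cubes of $x$ and $y$, respectively. Then $x\preceq y$, since both points are integral. Also $h(x)\le2h+1$, so $h(x)\le4h$. By (b),
\begin{equation}\label{eq:blockAp}
w_L(Q^-)\tau_L(Q^+)^{p-1}\lesssim h^{dp}.
\end{equation}
By (a), $M_d^+\one_{E_L}>\lambda_L:=8^{-d}\lambda$ on the support of $w_L$. By (c),
\begin{equation}\label{eq:blockbad}
\lambda_L^p\,w_L(\R^d)\gtrsim L^{m\kappa}\int_{E_L}\tau_L^{1-p}.
\end{equation}
Both estimates are unchanged if $(w_L,\tau_L)$ is replaced by $(\theta w_L,\theta^{1-p'}\tau_L)$. So we may assume that $w_L\le1$.

Translate the examples in the direction $(1,-1,0,\dots,0)$, so far apart that points of different examples are never comparable under $\preceq$. Set
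$$
w=\sum_Lw_L,\qquad\sigma=1+\sum_L\tau_L,\qquad v=\sigma^{1-p}.
$$
If $w_L(Q^-)>0$ and $\tau_{L'}(Q^+)>0$, then $L=L'$. Together with $w\le1$ and \eqref{eq:blockAp}, this gives $A_{p,d}^+(w,v)<\infty$. Since $v\le\tau_L^{1-p}$ on $E_L$ and $L\simeq\log(e/\lambda_L)$, part (ii) follows from \eqref{eq:blockbad}. This proves Theorem~\ref{thm:main}.

\subsection{The Orlicz inequality}

\begin{proof}[Proof of Corollary~\ref{cor:orlicz}]
For $\gamma<m\kappa$, test the inequality on $f=\lambda_L^{-1}\one_{E_L}$.

Let $\gamma>\gamma'>m\kappa$ and $f\ge0$. Let $f_1$ be the restriction of $f$ to $\{\frac12<f\le4\}$, and for $r\ge2$ let $f_r$ be its restriction to $\{2^{2^{r-1}}<f\le2^{2^r}\}$. Since $\sum_r(2r)^{-2}<\frac12$,
$$
\{M_d^+f>1\}\subset\bigcup_{r\ge1}\{M_d^+f_r>(2r)^{-2}\}.
$$
Apply \eqref{eq:main} with exponent $\gamma'$ to $2^{-2^r}f_r$. This gives
$$
w(\{M_d^+f>1\})\lesssim A_{p,d}^+(w,v)\sum_{r\ge1}r^{2p}2^{r\gamma'}\int f_r^pv\lesssim A_{p,d}^+(w,v)\int f^p\log^\gamma(e+f)\,v.\qedhere
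$$
\end{proof}

\end{document}
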